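# A short proof that closure is exponentially more succinct than the limit operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernández-Duque and Iliev proved that the closure modality is exponentially more succinct than the limit-point modality, even when the latter is enriched with the universal and tangled modalities. We give a short, self-contained proof of their theorem for all four classes of spaces that they consider. The lower bound is one induction on formulas in an explicit finite model. The proof gives an optimal count of variable occurrences and allows arbitrary Boolean connectives. A small variation shows that the gap remains exponential with two variables, answering a question from their paper.

## 1. Statement and background

### Definitions

A *convergence space* is a set $X$ with an operator $d$ on its subsets such that $d\varnothing=\varnothing$, $d(A\cup B)=dA\cup dB$ and $ddA\subseteq dA$. We use two kinds.

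* **Metric spaces and ordinals**, where $dA$ is the set of limit points of $A$. A metric space is *crowded* if it is nonempty and has no isolated points.
* **Transitive frames** $(W,R)$, where $dA$ is the set of points with a successor in $A$. We write $R(x)$ for the set of successors of $x$, and say that $x$ *sees* them. A finite transitive frame is a *GL frame* if it is irreflexive. It is a *TC frame* if $W$ and all the sets $R(x)$ are nonempty and connected as undirected graphs.

Let $\mathcal L$ be the language built from variables and constants using arbitrary Boolean connectives and the following operators. Here $[\theta]$ is the truth set of $\theta$ under a given valuation.

* $[\Diamond\theta]=d[\theta]$.
* $[\exists\theta]$ is $X$ if $[\theta]\neq\varnothing$, and is empty otherwise.
* The *tangle* $[\Diamond^*\{\theta_1,\dots,\theta_r\}]$, for $r\ge1$, is the largest set $Z$ such that $Z\subseteq d(Z\cap[\theta_i])$ for all $i$. Equivalently, it is the union of all such sets.

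We also allow the duals $\Box,\forall,\Box^*$, so $\mathcal L$ contains the language $\mathcal L^{\Diamond^*}_{\Diamond\forall}$ of [1]. The size $|\theta|$ is the number of nodes in the syntax tree, with a literal counting as one node. Two formulas are *equivalent over* a class of spaces if they have the same truth set under every valuation on every space in the class.

The *closure modality* $\Diamond^+$ is interpreted by $[\Diamond^+\theta]=[\theta]\cup d[\theta]$. It is not a symbol of $\mathcal L$. Following [1], put
$$\varphi_1=\Diamond^+p_1,\qquad \varphi_{j+1}=\Diamond^+(p_{j+1}\wedge\varphi_j).$$

### The theorem

**Theorem 1.** *Let $\mathbf C$ be a class of convergence spaces that contains*

* *(a) all finite GL frames, or*
* *(b) all finite TC frames, or*
* *(c) all ordinals below $\omega^\omega$, or*
* *(d) some crowded metric space.*

*If $\psi\in\mathcal L$ is equivalent to $\varphi_n$ over $\mathbf C$, then $p_1$ occurs at least $2^n$ times in $\psi$.*

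Since $|\varphi_n|=3n-1$, it follows that
$$|\psi|\ge 2^n>2^{|\varphi_n|/3}.$$
This is the main theorem of Fernández-Duque and Iliev [1, Theorem 8.6].

Their theorem on the $\mu$-calculus [1, Theorem 8.7] also follows. The least fixed point of $Z\mapsto A\cup dZ$ is $A\cup dA$. So replacing each $\Diamond^+\alpha$ in $\varphi_n$ by $\mu z.(\alpha\vee\Diamond z)$, with $z$ fresh, gives an equivalent formula $\vartheta_n$ of size $6n-1$. Every $\psi\in\mathcal L$ equivalent to $\vartheta_n$ over $\mathbf C$ therefore has $|\psi|>2^{|\vartheta_n|/6}$. The bound stated in [1] is $2^{|\vartheta_n|/12}$.

### Previous work

The proof in [1] is the only earlier proof of the main theorem known to me. It plays an Adler–Immerman formula-size game [2] on two recursively defined families of trees. A series of lemmas on critical branches and bisimulations restricts the possible moves. Separate translations then remove the universal and tangled modalities. Cases (c) and (d) use the representation theorems of Abashidze and Blass [3, 4] and of Goldblatt and Hodkinson [5].

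Later work proves related but different gaps. Papafilippou and Fernández-Duque [6] show that the $\mu$-calculus is exponentially more succinct than basic modal logic on finite strict orders, even when the reflexive modality is primitive. Berkholz, Kuske and Schwarz [7] show that adding $\leftrightarrow$ makes modal logic exponentially more succinct, and Pfau [8] extends this to transitive frames.

### What is new

The formulas $\varphi_n$ come from [1]. So do the ideas of using pairs that differ at the end of one path, of adding decoy successors, and of adding a reflexive point $\infty$.

The new step is to index the pairs by sets of integers and to use *all points below a given level* as decoys. The whole game analysis then reduces to one observation: a formula has at most one least level at which it holds. No games, bisimulation analysis or modality-eliminating translations are needed. For metric spaces, an elementary embedding of a countable compact space replaces the Goldblatt–Hodkinson theorem. No result of the cited papers is assumed.

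The conclusion is also stronger in three ways.

1. The count $2^n$ is optimal: expanding each $\Diamond^+\alpha$ as $\alpha\vee\Diamond\alpha$ attains it.
2. The formula $\psi$ may use any Boolean connectives. By [7, 8], this is not automatic.
3. An exponential gap holds with two variables (Section 4).

## 2. The lower bound on finite frames

### The model

Fix $n\ge1$. The letter $S$ ranges over the nonempty subsets of $\{1,\dots,n+1\}$, and $S'$ denotes $S$ with its largest element removed.

For each $S$ there are two points $a_S$ and $b_S$, both of *level* $\max S$. Write $k=\max S$ and $m=\max S'$, where $\max\varnothing=0$.

* If $S=\{k\}$, neither point has successors. The variables true at $a_S$ are $p_1,\dots,p_k$, and those true at $b_S$ are $p_2,\dots,p_k$.
* Otherwise, the variables true at both points are $p_{m+1},\dots,p_k$, and
$$R(b_S)=\{b_{S'}\}\cup\{\text{all points of level}<m\},\qquad R(a_S)=R(b_S)\cup\{a_{S'}\}.$$

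The relation $R$ strictly lowers levels. It is transitive, because two steps from $a_S$ or $b_S$ lead to a level below $m$. So we have a finite GL frame $F$.

Let $F^\infty$ be $F$ with one more point $\infty$, which is seen by every point and sees only itself. This is a finite TC frame. The point $\infty$ has no level and satisfies no variable.

The three lemmas below hold in both $F$ and $F^\infty$, with the valuation just given. Say that a formula **splits** $S$ if it has different truth values at $a_S$ and $b_S$.

**Lemma 1.** *The formula $\varphi_n$ splits all $2^n$ sets with maximum $n+1$.*

*Proof.* Put $\varphi_0=\top$. Transitivity gives, for $j\ge1$,
$$\varphi_j\equiv(p_j\wedge\varphi_{j-1})\vee\Diamond\varphi_j,\qquad\text{and}\qquad \varphi_{j+1}\text{ implies }\varphi_j. \tag{1}$$
Moreover,
$$\varphi_j\text{ is false at }\infty\text{ and at all points of level}<j, \tag{2}$$
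because $p_j$ is false at these points and at their successors.

With $k$ and $m$ as above, we show by induction on $|S|$ that
$$a_S\models\varphi_k\qquad\text{and}\qquad b_S\not\models\varphi_{\max(m,1)}.$$

If $S=\{k\}$, then $p_1,\dots,p_k$ hold at $a_S$, while $p_1$ fails at $b_S$ and at $\infty$. Both claims follow.

Otherwise, $a_S$ sees $a_{S'}$, which satisfies $\varphi_m$. So $a_S$ satisfies $\varphi_m$ as well as $p_{m+1},\dots,p_k$, and hence $\varphi_k$. On the other side, $\varphi_m$ fails at $b_{S'}$ by the induction hypothesis and (1), and it fails at the other successors of $b_S$ by (2). Since $p_m$ fails at $b_S$, (1) gives $b_S\not\models\varphi_m$.

When $k=n+1$ we have $\max(m,1)\le n<k$. By (1), $\varphi_n$ is then true at $a_S$ and false at $b_S$. ∎

**Lemma 2.** *A formula beginning with $\exists$ or $\Diamond^*$ has the same truth value at all points.*

*Proof.* This is clear for $\exists$. Suppose that $Z=[\Diamond^*\{\theta_1,\dots,\theta_r\}]$ is nonempty. Every point of $Z$ has a successor in $Z$, and levels cannot decrease forever. So the frame is $F^\infty$ and $\infty\in Z$. As $\infty$ sees only itself, it satisfies every $\theta_i$. As every point sees $\infty$, the whole frame satisfies the condition defining $Z$. ∎

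The next lemma is the heart of the proof. Let $\#\psi$ be the number of occurrences of $p_1$ in $\psi$, negated or not.

**Lemma 3.** *For every $\psi\in\mathcal L$ and every $k$, the formula $\psi$ splits at most $\#\psi$ sets with maximum $k$.*

*Proof.* Rewriting the dual operators with negations does not change $\#\psi$, so we may ignore them. We use induction on $\psi$, for all $k$ at once.

Among the sets with maximum $k$, the variable $p_1$ splits only $\{k\}$. Other variables and constants split nothing. By Lemma 2, neither do formulas beginning with $\exists$ or $\Diamond^*$.

A set split by a Boolean combination is split by one of its arguments, so the bounds for the arguments add up.

Finally, suppose that $\psi=\Diamond\theta$ splits $S$. Then $a_S$ and $b_S$ have different successor sets, so $S'\neq\varnothing$ and $R(a_S)=R(b_S)\cup\{a_{S'}\}$. Hence $\theta$ is true at $a_{S'}$ and false throughout $R(b_S)$. But $R(b_S)$ contains $b_{S'}$ and every point of level below $\max S'$. Therefore

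> $\theta$ splits $S'$, and $\max S'$ is the least level of a point satisfying $\theta$.

This least level $m$ depends only on $\theta$. So $S\mapsto S'$ maps the sets with maximum $k$ split by $\psi$ to sets with maximum $m$ split by $\theta$. The map is injective, since $S=S'\cup\{k\}$. By induction there are at most $\#\theta=\#\psi$ such sets. ∎

By Lemmas 1 and 3, **every $\psi\in\mathcal L$ equivalent to $\varphi_n$ on $F$ or on $F^\infty$ has $\#\psi\ge2^n$.** This proves cases (a) and (b) of Theorem 1.

## 3. Ordinals and metric spaces

A *d-map* is a surjection $f\colon X\to Y$ between convergence spaces such that $d(f^{-1}A)=f^{-1}(dA)$ for all $A\subseteq Y$. If $Y$ is a finite frame, we call $f(x)$ the *label* of $x$. Since $d$ preserves finite unions, the condition then says that, for all $x\in X$ and $v\in Y$,
$$x\in d(f^{-1}\{v\})\iff f(x)\text{ sees }v. \tag{3}$$

The two lemmas of this section are known [3, 4, 5]. We give direct proofs.

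**Lemma 4.** *If there is a d-map $f\colon X\to Y$, then formulas equivalent on $X$ are equivalent on $Y$.*

*Proof.* Pull a valuation on $Y$ back along $f$. As $f$ is onto, it suffices to show by induction that $[\theta]_X=f^{-1}[\theta]_Y$. Only the tangle is not immediate. Let $A_i=[\theta_i]_Y$.

If $Z\subseteq Y$ satisfies $Z\subseteq d(Z\cap A_i)$, then $f^{-1}Z\subseteq d(f^{-1}Z\cap f^{-1}A_i)$. Conversely, if $Z\subseteq X$ satisfies $Z\subseteq d(Z\cap f^{-1}A_i)$, then
$$Z\subseteq d\,f^{-1}(fZ\cap A_i)=f^{-1}d(fZ\cap A_i),$$
so $fZ\subseteq d(fZ\cap A_i)$. Thus preimages and images of sets witnessing the tangle again witness it. ∎

**Lemma 5.** *Let $F$ be a nonempty finite GL frame. Some ordinal below $\omega^\omega$ has a d-map onto $F$, and every crowded metric space $X$ has a d-map onto $F^\infty$.*

*Proof.* For $w\in F$ we define a labelled compact space $K_w$, by recursion on the number of successors of $w$.

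If $w$ has no successors, $K_w$ is a single point labelled $w$. Otherwise, list the successors as $v_0,v_1,\dots$, repeating each infinitely often. Take the topological sum of copies of $K_{v_0},K_{v_1},\dots$, called the *pieces*. Add a new point labelled $w$, whose neighbourhoods are the sets containing it and all but finitely many pieces.

By transitivity, the labels in the pieces are exactly the successors of $w$, and each appears in infinitely many pieces. So (3) holds at the new point. It holds at the other points by induction, since the pieces are open. Hence the labelling of the finite topological sum $K=\bigsqcup_{w\in F}K_w$ is a d-map onto $F$.

*Ordinals.* By induction, each $K_w$ is homeomorphic to a successor ordinal below $\omega^\omega$. Indeed, the pieces are copies of finitely many successor ordinals, all below some $\omega^h$ with $h$ finite. Laying them end to end and adding a last point gives a copy of $K_w$ of order type at most $\omega^h+1$. Laying the finitely many $K_w$ end to end shows that $K$ too is homeomorphic to an ordinal below $\omega^\omega$.

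*Metric spaces.* By induction, each $K_w$ embeds in every nonempty open $U\subseteq X$. Pick $x\in U$. Since $x$ is not isolated, there are pairwise disjoint nonempty open sets $U_i\subseteq U\setminus\{x\}$, with $U_i$ contained in the ball of radius $2^{-i}$ about $x$. Embed the $i$-th piece in $U_i$ and send the new point to $x$. This is a continuous injection of a compact space into a metric space, hence an embedding.

Placing the $K_w$ in disjoint open sets, we may assume $K\subseteq X$. The set $K$ is compact, hence closed. It contains no nonempty open subset $U$ of $X$. Otherwise, choose a point of $U$ whose label sees no label occurring in $U$. By (3) this point is isolated in $U$, hence in $X$, a contradiction.

Give every point of $X\setminus K$ the label $\infty$. Every punctured open ball is nonempty and open, so it meets $X\setminus K$. Thus the labelling is onto $F^\infty$, and for $v=\infty$ both sides of (3) are always true. For $v\in F$, we already know (3) when $x\in K$. When $x\notin K$, both sides are false because $K$ is closed. ∎

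By Lemmas 4 and 5, $\psi$ is equivalent to $\varphi_n$ on $F$ in case (c), and on $F^\infty$ in case (d). Section 2 now gives $\#\psi\ge2^n$. **This completes the proof of Theorem 1.** ∎

## 4. Two variables suffice

Fernández-Duque and Iliev ask whether the exponential gap survives with finitely many variables [1, Section 9]. The same argument shows that it does.

Let $\pi_i$ be $p$, $q$ or $\neg p\wedge\neg q$ according as $i\equiv1$, $2$ or $0\pmod3$. Let $\chi_j$ be $\varphi_j$ with each $p_i$ replaced by $\pi_i$. Then $|\chi_{3t-1}|=11t-6$.

**Theorem 2.** *Let $\mathbf C$ be as in Theorem 1 and let $t\ge1$. Every $\psi\in\mathcal L$ equivalent to $\chi_{3t-1}$ over $\mathbf C$ has at least $2^t$ occurrences of $p$.*

*Proof.* Let $n=3t-1$. Restrict $F$ and $F^\infty$ by keeping only those sets $S$ that contain every positive $i\le\max S$ with $i\not\equiv1\pmod3$. If $S$ is kept, then so is $S'$ unless it is empty. Exactly $2^t$ of the kept sets have maximum $n+1$.

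For a kept set, the residues of $m+1,\dots,k$ modulo $3$ form one of the sets $\{1\}$, $\{2\}$, $\{1,2\}$, $\{0\}$. In each case there is an assignment to $p,q$ that makes $\pi_i$ true for exactly these residues. Use this assignment at $a_S$ and $b_S$, but make $p$ false at $b_S$ when $S$ is a singleton. Make $p$ and $q$ false at $\infty$, and all other variables false everywhere.

The proofs of Lemmas 2 and 3 apply unchanged, with $p$ in place of $p_1$. The proof of Lemma 1 applies with $\pi_i,\chi_j$ in place of $p_i,\varphi_j$, because $\pi_{m+1},\dots,\pi_k$ hold at $a_S$ and $\pi_{\max(m,1)}$ fails at $b_S$. Only statement (2) needs a new justification.

At $\infty$, the formula $\chi_1$ is false, and hence so is every $\chi_j$. At a point of level $k$, the formula $\pi_{k+1}$ is false by the choice of assignment. By induction on $k$ and (1), $\chi_{k+1}$ is false at all its successors. By (1) again, $\chi_{k+1}$ is false at the point itself, and so is $\chi_j$ for every $j>k$. This proves (2).

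So $\chi_n$ splits $2^t$ sets with maximum $n+1$. Lemma 3 gives cases (a) and (b), and Lemmas 4 and 5 give cases (c) and (d). ∎

## References

1. D. Fernández-Duque and P. Iliev, *Succinctness in subsystems of the spatial μ-calculus*, arXiv:1708.03770, 2017.
2. M. Adler and N. Immerman, *An n! lower bound on formula size*, ACM Transactions on Computational Logic 4 (2003), 296–314.
3. M. Abashidze, *Ordinal completeness of the Gödel–Löb modal system* (in Russian), in: Intensional Logics and the Logical Structure of Theories (Telavi, 1985), Metsniereba, Tbilisi.
4. A. Blass, *Infinitary combinatorics and modal logic*, Journal of Symbolic Logic 55 (1990), 761–778.
5. R. Goldblatt and I. Hodkinson, *Spatial logic of tangled closure operators and modal mu-calculus*, Annals of Pure and Applied Logic 168 (2017), 1032–1090.
6. K. Papafilippou and D. Fernández-Duque, *Exponential lower bounds on definable fixed points*, CSL 2025, LIPIcs 326, article 25.
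7. C. Berkholz, D. Kuske and C. Schwarz, *Boolean basis, formula size, and number of modal operators*, Logical Methods in Computer Science 21(3) (2025), article 10; arXiv:2408.11651.
8. S. Pfau, *Boolean basis and succinctness of modal logic and computation tree logic via Hella-Vilander games*, arXiv:2611.41525, 2026.
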